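\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\db}[1]{[\![#1]\!]}

\title{Malliavin smoothness and smooth densities for the non-linear stochastic wave equation beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} We study the non-linear stochastic wave equation in spatial dimension $d\ge4$, driven by a Gaussian noise that is white in time and has a spatial covariance of Riesz type of order $\beta\in]0,2[$. For smooth coefficients and a bounded diffusion coefficient $\sigma$, we prove that the solution at any point belongs to $\D^\infty$. This holds for every $\beta$ if $d\le7$, for explicit ranges of $\beta$ if $d=8,9$, and for every $\beta$ and $d\le10$ if the noise is additive. In these cases, if $\sigma$ does not vanish at the initial value, the values of the solution at distinct space-time points have a joint density in the Schwartz class. The joint density exists in every dimension $d\ge4$.

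\medskip
\noindent{\bf Keywords:} stochastic wave equation; Malliavin calculus; smooth densities; dispersive estimates.

\noindent{\bf MSC:} 60H15, 60H07, 35L71.

\section{Introduction}

This article deals with the equation
\begin{equation}\label{eq}
\Big(\frac{\partial^2}{\partial t^2}-\Delta_d\Big)u=\sigma(u)\dot F+b(u),\qquad u(0,\cdot)=\frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
on $[0,T]\times\Rd$, $d\ge4$. The Gaussian noise $\dot F$ is white in time and homogeneous in space. The model covariance is the Riesz kernel $|x|^{-\beta}$, $0<\beta<2$.

Conus and Dalang \cite{CD} constructed a square integrable random field solution, and obtained higher moments in the affine case. Sanz-Sol\'e and S\"u\ss\ \cite{SS1} proved that $u(t,x)\in\D^{1,2}$, and that $u(t,x)$ has a density when $\sigma$ is constant. They left open whether $u(t,x)\in\D^{1,p}$ for some $p>2$. In \cite{SS2} they obtained a density for Lipschitz coefficients with $\inf|\sigma|>0$, lying in $B^s_{1,\infty}$ for $s<(2-\beta)/(5-2\beta)$. For $d\le3$ much more is known: the solution is in $\D^\infty$ and has smooth densities \cite{CN,MS,QS,NQ,HHNS}. Those proofs use the positivity of the fundamental solution $G$, which fails for $d\ge4$; see \cite{Eb} for a recent discussion. We know of no published result on Malliavin smoothness or smooth densities for $d\ge4$ and general non-linear coefficients.

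Our objective is to prove such results. Suppose that the coefficients are smooth with bounded derivatives, that $\sigma$ is bounded, and that one of the following holds:
\begin{equation}\label{range}
\begin{array}{ll}
\text{(a) } d\le7; &\qquad \text{(b) } d=8,\ \beta\le7/5;\\
\text{(c) } d=9,\ \beta\le2/5; &\qquad \text{(d) } d\le10,\ \sigma\text{ constant}.
\end{array}
\end{equation}
Then $u(t,x)\in\D^\infty$ (Theorem \ref{tD}). If moreover $\sigma(0)\ne0$, every vector $(u(t_1,x_1),\dots,u(t_n,x_n))$ at distinct points with $t_i>0$ has a density in $\mathcal S(\R^n)$ (Theorem \ref{tdens}). No ellipticity is needed. The existence of this joint density requires neither \eqref{range} nor more than one derivative of the coefficients.

A restriction on $d$ is to be expected. For deterministic wave systems whose non-linearity has bounded derivatives, smoothness persists when $d\le9$ (see \cite{BW} and the appendix of \cite{Tao}), whereas Tao \cite{Tao} constructed singular solutions for $d\ge11$. We do not prove that \eqref{range} is optimal. The final remark compares it with the range suggested by Tao's scaling argument.

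The article is organized as follows. Section \ref{s2} fixes the setting. Section \ref{s3} gives dispersive estimates for stochastic and pathwise convolutions. They improve when the source is spread over cubes larger than the wavelength. In Section \ref{s4} we show, in every dimension, that the part of $u$ with frequency $L$ is determined, up to an error that is small in all $L^m(\Omega)$, by the frequencies of the noise below $L^{1-\kappa}$. The tools are the Gaussian Poincar\'e inequality and a bound on the norm of a random operator; bounds of this kind are familiar in random dispersive equations \cite{DNY}. Section \ref{s5} contains a discrete version of Moser's composition estimate, for finite differences with respect to the noise. In Section \ref{s6} we apply it to translations of the low frequencies of the noise, and obtain all moments by a bootstrap. This step follows the spirit of \cite{BW}, and its bookkeeping of amplitudes and frequencies is modelled on the heuristics in \cite{Tao}. In Section \ref{s7} the same estimate, applied to rotations of the noise, yields Malliavin smoothness. Section \ref{s8} proves the non-degeneracy of the Malliavin matrix by testing it on waves that focus at the points $(t_i,x_i)$.

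We write $X\lesssim Y$ for $X\le CY$, where $C$ may change from line to line.

\section{Preliminaries}\label{s2}

The spatial covariance of $F$ is a non-negative, non-negative definite tempered measure with spectral measure $\mu$. Set $\cF\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)dx$. Let $\cH$ be the completion of $\mathcal S(\Rd)$ for $\|\phi\|_\cH^2=\int|\cF\phi|^2d\mu$, and let $\cH_T=L^2([0,T];\cH)$. As in \cite{SS1}, we identify $F$ with a cylindrical Brownian motion $W$ on $\cH$. We use three hypotheses. The first is in force throughout, and so is $d\ge4$.

\begin{description}
\item[(H1)] $\mu(d\xi)=\varrho(\xi)d\xi$, and for some $\beta\in]0,2[$ we have $\varrho(\xi)\le C|\xi|^{\beta-d}$ when $|\xi|\ge1$. The functions $\sigma,b$ are $C^1$ with bounded derivatives, and $\sigma$ is bounded.
\item[(H2)] $\sigma,b$ are $C^\infty$, their derivatives of each order $\ge1$ are bounded, and one of the conditions \eqref{range} holds.
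\item[(H3)] $\sigma(0)\ne0$, and $\varrho(\xi)\ge c|\xi|^{\beta-d}$ for some $c>0$ and all $|\xi|\ge1$.
\end{description}

\paragraph{Frequency decomposition.} The letters $K,L,\Lambda$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth, radially non-increasing function $\chi_0$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le L}$ be the multiplier $\chi_0(\xi/L)$ in the space variable, $P_1=P_{\le1}$ and $P_L=P_{\le L}-P_{\le L/2}$. Put $G_L=P_LG$, where $\cF G(\tau)(\xi)=\sin(\tau|\xi|)/|\xi|$, and put $d'=d-1$. For $0\le\tau\le T$ we have $|\cF G_L|\lesssim L^{-1}$ and $\|G_L(\tau)\|_2\lesssim L^{d/2-1}$. The classical stationary phase estimate \cite[Chapters VIII, IX]{St} gives, for every $M$,
\begin{equation}\label{ker}
|G_L(\tau,x)|\lesssim L^{d'/2}\,\bar\tau^{-d'/2}\big(1+L\big||x|-\tau\big|\big)^{-M},\qquad\bar\tau:=\tau+1/L.
\end{equation}
Hence, for any ball $\mathbb B$ of radius $\rho$,
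\begin{equation}\label{ball}
\int_{\mathbb B}|G_L(\tau,x)|dx\lesssim L^{(d-3)/2}\,\bar\tau^{-d'/2}(\rho\wedge\bar\tau)^{d'}(1\wedge L\rho).
\end{equation}

Fix a smooth even $\zeta\ge0$, $\zeta\not\equiv0$, supported in the unit ball, and let $\zeta_{K,z}=\zeta(K(\cdot-z))$. If $\phi$ is supported in a unit cube, then
\begin{equation}\label{H}
\|\phi\|_\cH^2\lesssim\int(1+|\xi|)^{\beta-d}|\cF\phi(\xi)|^2d\xi\lesssim\sum_KK^{\beta+d}\int\Big|\int\phi\,\zeta_{K,z}\Big|^2dz.
\end{equation}
The first inequality follows from (H1), since for such $\phi$ the middle term controls $\sup_{|\xi|\le1}|\cF\phi|^2$. The second is Plancherel's identity.

\paragraph{Norms.} We denote by $\|f\|_p$ the norm of $L^p(\Rd)$, and set
$$[f]_{p,\Lambda}=\Big(\sum_Q\sup_Q|f|^p\Big)^{1/p},$$
the sum being over the dyadic cubes of side $1/\Lambda$. For a random field $f$, with $Q$ ranging over the dyadic unit cubes, we set
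\begin{gather*}
\tn f_p=\sup_{t,Q}\big\|\,\|1_Qf(t)\|_p\big\|_{L^m(\Omega)},\qquad
\db f_{p,\Lambda}=\sup_{t,Q}\big\|\,[1_Qf(t)]_{p,\Lambda}\big\|_{L^m(\Omega)},\\
\tn f_*=\sup_{t,x}\|f(t,x)\|_{L^m(\Omega)}.
\end{gather*}
The order $m$ is suppressed. Unless otherwise stated, estimates hold for all large $m$; constants may depend on $m$, but exponents do not. We always have $\tn f_p\le\Lambda^{-d/p}\db f_{p,\Lambda}$. If $f(t)$ has spectrum in $\{|\xi|\le2\Lambda\}$, Bernstein's inequality gives
\begin{equation}\label{bern}
\tn f_*\le\db f_{q,\Lambda}\le\db f_{p,\Lambda}\lesssim\Lambda^{d/p}\tn f_p,\qquad p\le q.
\end{equation}

\paragraph{Convolutions.} We allow $W$ to be extended to a Hilbert space $\mathbf H\supset\cH$. For a bounded operator $O:\cH\to\mathbf H$ and a predictable $f$, define
\begin{align*}
\cI^O_Lf(t,x)&=\int_0^t\big\langle O[G_L(t-s,x-\cdot)f(s,\cdot)],dW_s\big\rangle,\\
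\cJ_Lf(t,x)&=\int_0^t\big(G_L(t-s)*f(s)\big)(x)\,ds.
\end{align*}
Omitting $L$ means summing over $L$, and omitting $O$ means that $O$ is the inclusion. By \cite[Theorems 4.2, 5.1]{CD} and \cite[Theorem 6.1]{SS1}, the solution satisfies $\sup_{t,x}\|u(t,x)\|_{\D^{1,2}}<\infty$ and
\begin{align}
u&=\cI(\sigma(u))+\cJ(b(u)),\nonumber\\
Du(t,x)&=G(t-\cdot,x-\ast)\sigma(u(\cdot,\ast))+\big[\cI(\sigma'(u)Du)+\cJ(b'(u)Du)\big](t,x).\label{Du}
\end{align}
Translating the noise in space translates the solution.

Most estimates are stated in two regimes at once.
\begin{itemize}
\item In the {\it general regime}, $\cT$ stands for $\cJ$ or for $\cI^O$ with $\|O\|\le1$, and $(\beta_*,\nu)=(\beta,2)$.
\item In the {\it pathwise regime}, $\cT=\cJ$ and $(\beta_*,\nu)=(0,1)$.
\end{itemize}
In both we put
$$\theta=1-\frac{\beta_*}2,\qquad g=\theta+\frac1\nu,\qquad\gamma_p=d'\Big(\frac12-\frac1p\Big).$$
Let $S_L(\tau)f(x)$ be $\|G_L(\tau,x-\cdot)f\|_\cH$ for a stochastic convolution, and $|G_L(\tau)*f(x)|$ for the pathwise one. Burkholder's inequality in Banach spaces of martingale type $2$ (see \cite{NVW}) and Minkowski's inequality give, for $2\le q<\infty$,
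\begin{equation}\label{bdg}
\big\|\,\|1_Q\cT_Lf(t)\|_q\big\|_{L^m(\Omega)}\lesssim\Big(\int_0^t\big\|\,\|1_QS_L(t-s)f(s)\|_q\big\|_{L^m(\Omega)}^\nu ds\Big)^{1/\nu}.
\end{equation}

Two reductions will be used without comment. First, it suffices to estimate $S_L(\tau)f$ for $f$ supported in a unit cube. Indeed, by \eqref{ker}, a unit cube at distance $R>2T+1$ from $Q$ contributes to \eqref{bdg} with a factor $(LR)^{-M}$, and these contributions are summed by Minkowski's inequality. Second, if $|f|\le\sum_if_i$ with $f_i\ge0$ predictable, then $f$ is a sum of predictable fields dominated by the $f_i$.

\section{Estimates for stochastic and pathwise convolutions}\label{s3}

In the next two lemmas, $f$ is deterministic and supported in a unit cube.

\begin{lemma}\label{l2}
For $3/2\le p\le2$, we have $\|S_L(\tau)f\|_2\lesssim L^{-\theta+d/p-d/2}\|f\|_p$.
\end{lemma}

\begin{proof}
For the pathwise convolution this is Bernstein's inequality. Otherwise, \eqref{H} and Plancherel's identity give
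\begin{align*}
\|S_L(\tau)f\|_2^2&\lesssim\iint(1+|\xi|)^{\beta-d}|\cF G_L(\tau)(\xi-\xi')|^2|\cF f(\xi')|^2d\xi\, d\xi'\\
&\lesssim L^{\beta-2}\int(1+|\xi'|/L)^{\beta-d}|\cF f(\xi')|^2d\xi'.
\end{align*}
Since $d-\beta>d(2/p-1)$, the inequalities of H\"older and Hausdorff--Young finish the proof.
\end{proof}

\begin{lemma}\label{ldisp}
Let $2\le q<\infty$, $p\ge3/2$, $|\gamma_p|\le\gamma_q$ and $\Lambda\le L$. Set
$$\ell=(\beta_*/2-\gamma_q)^+,\qquad\alpha_1=\frac{d-3}2+\frac1q+\ell,\qquad\omega=\min\big(\gamma_q-\gamma_p^+,\ \beta_*/2-\gamma_p\big).$$
Then
$$L^{d/q}\|S_L(\tau)f\|_q\lesssim\log(2L)\,(L/\Lambda)^{\alpha_1}\Lambda^{-\theta}(1+\Lambda\tau)^{-\omega}[f]_{p,\Lambda}.$$
If $\Lambda=L$, one may replace $[f]_{p,L}$ by $L^{d/p}\|f\|_p$.
\end{lemma}

\begin{proof}
Consider first a stochastic convolution, and drop $\tau$ from the notation. By \eqref{H}, $S_Lf\lesssim\sum_KS_{L,K}f$, where
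$$S_{L,K}f(x)^2=K^{\beta+d}\int\big|G_L*(f\zeta_{K,z})(x)\big|^2dz.$$
For $K>L$ we use the bound
\begin{equation}\label{highK}
(S_{L,K}f)^2\lesssim K^{\beta-d}\,|G_L|^2*|f|^2,
\end{equation}
and for $K\le L$ we use Plancherel's identity. This gives
\begin{equation}\label{e2}
\|S_{L,K}f\|_2\lesssim K^{\beta/2}L^{-1}(1\wedge L/K)^{d/2}\|f\|_2,\qquad\|f\|_2\le\Lambda^{-d/2}[f]_{2,\Lambda}.
\end{equation}

Next, for $1\le s\le2$, H\"older's inequality and $2/s\ge1$ yield
\begin{equation}\label{einf}
S_{L,K}f\lesssim K^{\beta/2}\Big(\sup_z\int_{|x-z|\le1/K}|G_L|\,dx\Big)^{1-1/s}\big(|G_L|*|f|^s\big)^{1/s}.
\end{equation}
For $s>2$ we use \eqref{einf} with exponent $2$, followed by
$$(|G_L|*|f|^2)^{1/2}\le\|G_L\|_1^{1/2-1/s}(|G_L|*|f|^s)^{1/s}.$$
Put $\rho_K=K^{-1}\wedge\bar\tau$. By \eqref{ball},
$$|G_L|*|f|^s\lesssim L^{(d-3)/2}\bar\tau^{-d'/2}\rho_\Lambda^{d'}[f]_{s,\Lambda}^s.$$
When $\Lambda=L$, \eqref{ker} gives the same bound with $L^d\|f\|_s^s$ in place of $[f]^s_{s,L}$. Thus, for $K\le L$ and $1\le s\le\infty$,
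$$\|S_{L,K}f\|_\infty\lesssim K^{\beta/2}L^{(d-3)/2}\,\bar\tau^{\gamma_s^+-d'/2}\rho_K^{d'/2-\gamma_s^-}\rho_\Lambda^{d'/2-\gamma_s}[f]_{s,\Lambda}.$$

We interpolate this with \eqref{e2}, giving it the weight $1-2/q$ and choosing $s$ with $(1-2/q)\gamma_s=\gamma_p$. To do so, write $f=f_0\sum_Qc_Q1_Q$ with $|f_0|\le1$ fixed, and apply the Riesz--Thorin theorem to the linear map $c\mapsto G_L*(f\zeta_{K,z})(x)$, with values in $L^q(dx;L^2(dz))$. For the last assertion of the lemma, interpolate in $f$ itself. We obtain
$$\|S_{L,K}f\|_q\lesssim K^{\beta/2}L^{\gamma_q-1}\Lambda^{-d/q}\,\bar\tau^{\gamma_p^+-\gamma_q}\rho_K^{\gamma_q-\gamma_p^-}\rho_\Lambda^{\gamma_q-\gamma_p}[f]_{p,\Lambda}.$$
The right-hand side is non-decreasing in $\bar\tau$ for $\bar\tau\le1/\Lambda$. So we may replace $\bar\tau$ by $E/\Lambda$, where $E=1+\Lambda\tau$. Hence
\begin{gather*}
L^{d/q}\|S_{L,K}f\|_q\lesssim(L/\Lambda)^{(d-3)/2+1/q}\Lambda^{-\theta}\,c_K\,[f]_{p,\Lambda},\\
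c_K=(K/\Lambda)^{\beta/2}E^{\gamma_p^+-\gamma_q}\big((\Lambda/K)\wedge E\big)^{\gamma_q-\gamma_p^-}.
\end{gather*}

There are three ranges of $K$.
\begin{itemize}
\item For $K\le\Lambda$, $c_K$ is at most its value at $K/\Lambda=1/E$ or at $K/\Lambda=1$. So $c_K\le E^{-\omega}$.
\item For $\Lambda<K\le L$, we replace $p$ by $p\vee2$, which does not increase $[f]_{p,\Lambda}$. Then $c_K\le(L/\Lambda)^\ell E^{-\omega}$.
\item For $K>L$, \eqref{ball}, \eqref{e2} and \eqref{einf} give the bound obtained for $K=L$, multiplied by $(L/K)^{d(1-1/(p\wedge2))-\beta/2}$. The exponent is positive because $p\ge3/2$.
\end{itemize}
Summing over $K$ proves the claim.

Finally, $|G_L*f|$ satisfies the same two endpoint bounds as $S_{L,1}f$. These do not involve $\beta$, so the argument applies to it with any $\beta_*\in[0,2[$.
\end{proof}

When $\omega\ge0$, Lemma \ref{ldisp}, \eqref{bdg} and \eqref{bern} give
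\begin{equation}\label{disp}
\db{\cT_Lf}_{q,L}\lesssim\log^2(2L)\,(L/\Lambda)^{\alpha_1}\Lambda^{-\theta-\min(\omega,1/\nu)}\db f_{p,\Lambda}.
\end{equation}
For $\Lambda=L$, the last factor may be replaced by $L^{d/p}\tn f_p$.

Call $r$ {\it admissible} if $0\le\gamma_r\le\beta_*/2$; in particular $r=2$ is admissible. For such $r$, Lemma \ref{ldisp} gives $\|S_L(\tau)f\|_r\lesssim L^{-\theta}\log(2L)\|f\|_r$, which is summable in $L$. By \eqref{bdg}, $\cT$ is then a Volterra operator for the norm $\tn\cdot_r$. Consider the linear equation
\begin{equation}\label{lin}
w=w_0+\cI^O(Vw)+\cJ(V'w),
\end{equation}
with $V,V'$ bounded and predictable and $\|O\|\le1$. It has at most one solution for which $\tn w_2$ is finite with $m=2$. This solution is the Neumann series, and therefore
\begin{equation}\label{gron}
\tn w_r\lesssim\tn{w_0}_r.
\end{equation}
Writing $b(u)=b(0)+V'u$, we obtain in particular $\tn u_r<\infty$ and $\tn{P_Lu}_2\lesssim L^{\beta/2-1}$.

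\section{Dependence on the high frequencies of the noise}\label{s4}

Fix $\lambda\in]\beta,2[$. For a function $A$ with values in a separable Hilbert space $\cK$, define the Morrey norm
$$\|A\|_\cM=\sup_{\|h\|_\cK\le1}\ \sup_Q\ \rho(Q)^{-\lambda/2}\|\langle A,h\rangle_\cK\|_{L^2(Q)},$$
where $Q$ ranges over the dyadic cubes of side $\rho(Q)\le1$. Define $\tn A_\cM$ from it as in Section \ref{s2}. For scalar $f$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{sob}
\|G(\tau)*f\|_\cM\lesssim\|G(\tau)*f\|_{H^{\lambda/2}}\lesssim\|f\|_p,\qquad\frac12\le\frac1p\le\frac12+\frac{2-\lambda}{2d}.
\end{equation}

\begin{lemma}\label{lmor}
Let $A$ be a $\cK$-valued solution of $A=A_0+\cI(VA)+\cJ(V'A)$, with $V,V'$ bounded and predictable and $\sup_{t,x}\E\|A(t,x)\|_\cK^2<\infty$. Then
$$\tn{P_L(A-A_0)}_*\lesssim L^{d/2-1}\tn{A_0}_\cM.$$
\end{lemma}

\begin{proof}
Multiplication by a bounded function is bounded for $\|\cdot\|_\cM$. If $\psi$ is supported in a unit cube, then \eqref{H} gives
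\begin{equation}\label{row}
\|\psi A\|_{\cH\otimes\cK}^2\lesssim\sum_KK^{\beta+d-\lambda}\|A\|_\cM^2\int\|\psi\zeta_{K,z}\|_2^2dz\lesssim\|\psi\|_2^2\|A\|_\cM^2.
\end{equation}
Take $\psi=G_L(t-s,x-\cdot)$ and use Burkholder's inequality in $\cK$ for the stochastic term, and the Cauchy--Schwarz inequality for the pathwise term. This yields $\tn{P_L(A-A_0)}_*\lesssim L^{d/2-1}\tn A_\cM$.

It remains to show that $\tn A_\cM\lesssim\tn{A_0}_\cM$. By the argument leading to \eqref{gron}, it suffices to prove that $\cI$ and $\cJ$ are Volterra operators for $\tn\cdot_\cM$. For $\cJ$ this follows from \eqref{sob} with $p=2$.

Let $Q$ be a dyadic cube of side $\rho\le1$, and let $(\varphi_j)$ be an orthonormal basis of $\cH$. As an operator from $\cK$ to $L^2(Q)$, $\cI_LA(t)$ equals $\sum_j\int_0^tR_j(s)\,dW_s(\varphi_j)$, where
$$R_j(s)h\,(x)=\big\langle G_L(\tau,x-\cdot)\langle A(s),h\rangle_\cK,\varphi_j\big\rangle_\cH,\qquad\tau=t-s.$$
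In the following deterministic estimates, $A(s)$ is supported in a unit cube and normalized by $\|A(s)\|_\cM=1$. By \eqref{row},
\begin{equation}\label{tr}
\sum_j\|R_j\|_{HS}^2\lesssim\rho^dL^{d-2}.
\end{equation}
By \eqref{row} and Bernstein's inequality,
\begin{equation}\label{rr}
\Big\|\sum_jR_jR_j^*\Big\|\lesssim\sup_{\psi\in L^2(Q),\,\|\psi\|_2\le1}\|G_L(\tau)*\psi\|_2^2\lesssim L^{-2}(1\wedge L\rho)^d\le\rho^\lambda L^{\lambda-2}.
\end{equation}
We claim that, for $\rho\ge1/L$,
\begin{equation}\label{col}
\Big\|\sum_jR_j^*R_j\Big\|=\sup_{\|h\|\le1}\|S_L(\tau)\langle A(s),h\rangle\|_{L^2(Q)}^2\lesssim\rho^\lambda L^{\lambda-2}.
\end{equation}

Write $\langle A(s),h\rangle=f'+f''$, where $f'$ is the restriction to the ball of radius $R=4d(\rho+\tau)$ about the centre of $Q$. By \eqref{ker} and \eqref{row}, $S_Lf''\lesssim L^{d/2-1}(L\rho)^{-d}$ on $Q$, which is enough. Moreover $\|f'\|_2^2\lesssim R^\lambda$.

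Let $K\le L$. By Plancherel's identity, and by Schur's test with \eqref{ball}, convolution with $G_L(\tau)$ maps $L^2$ of a ball of radius $1/K$ into $L^2(Q)$ with norm at most a constant times
$$L^{-1}\min\Big\{1,\Big(\frac{L\rho}{K\tau}\Big)^{d'/2}\Big\}\lesssim L^{-1}\Big(\frac{L\rho}{KR}\Big)^{\lambda/2}.$$
So $\|S_{L,K}f'\|^2_{L^2(Q)}\lesssim K^{\beta-\lambda}\rho^\lambda L^{\lambda-2}$. For $K>L$, \eqref{highK}, \eqref{ker} and \eqref{ball} give
$$\|S_{L,K}f'\|_{L^2(Q)}^2\lesssim K^{\beta-d}L^{d-2}(\rho/R)^{d'}R^\lambda\lesssim K^{\beta-d}L^{d-2}\rho^\lambda.$$
Summing over $K$ proves \eqref{col}.

The Schatten class $\mathcal C^m$, $2\le m<\infty$, has martingale type $2$. Burkholder's inequality \cite{NVW} and the non-commutative Khintchine inequality \cite{LP} therefore give
\begin{multline*}
\E\Big\|\sum_j\int_0^tR_j\,dW(\varphi_j)\Big\|_{\mathcal C^m}^m\\
\lesssim\E\Big(\int_0^t\Big\|\Big(\sum_jR_jR_j^*\Big)^{1/2}\Big\|_{\mathcal C^m}^2+\Big\|\Big(\sum_jR_j^*R_j\Big)^{1/2}\Big\|_{\mathcal C^m}^2ds\Big)^{m/2}.
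\end{multline*}
For a positive operator $X$ we have $\|X^{1/2}\|_{\mathcal C^m}^m\le\|X\|^{m/2-1}\operatorname{tr}X$. Let $\Phi(s)$ be the norm $\tn A_\cM$ without the supremum in time. We use \eqref{tr}--\eqref{col} if $\rho\ge1/L$, and \eqref{tr} alone otherwise. This gives
$$\E\big(\rho^{-\lambda/2}\|\cI_LA(t)\|_{\cK\to L^2(Q)}\big)^m\lesssim c(\rho)\,L^{m(\lambda/2-1)}\Big(\int_0^t\Phi(s)^2ds\Big)^{m/2},$$
with $c(\rho)=L^d$ in the first case and $c(\rho)=(L\rho)^{m(d-\lambda)/2}$ in the second. For large $m$, the sum of $c(\rho(Q))$ over the dyadic subcubes of a unit cube is $O(L^{2d})$. Thus $\cI_L$ satisfies the Volterra bound with constant $CL^{\lambda/2-1+2d/m}$, which is summable in $L$ for large $m$.
\end{proof}

For $N\ge1$, let $\cG_N$ be the $\sigma$-field generated by the variables $W_t(\phi)$ for which $\cF\phi$ is supported in $\{|\xi|\le N\}$.

\begin{proposition}\label{ppoin}
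For all $L$ and $N$,
$$\tn{P_Lu-\E[P_Lu\,|\,\cG_N]}_*\lesssim L^{d/2-1}N^{-(d-\beta)/2}.$$
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection of $\cH_T$ onto the frequencies $|\xi|>N$, and let $A=\Pi Du$. By \eqref{Du}, $A$ solves the equation of Lemma \ref{lmor} with $\cK=\cH_T$ and
$$\langle A_0,h\rangle=\cJ(\sigma(u)\phi_h),\qquad\cF\phi_h=(2\pi)^d1_{\{|\xi|>N\}}\,\varrho\,\cF h.$$
By (H1), $\|\phi_h(s)\|_2\lesssim N^{-(d-\beta)/2}\|h(s)\|_\cH$. Since $\sigma$ is bounded, \eqref{sob} and the Cauchy--Schwarz inequality give
$$\tn{A_0}_\cM\lesssim N^{-(d-\beta)/2},\qquad\tn{P_LA_0}_*\lesssim L^{d/2-1}N^{-(d-\beta)/2}.$$
By Lemma \ref{lmor}, $P_LA$ obeys the latter bound too. We conclude with the Gaussian Poincar\'e inequality \cite{Pi}, applied conditionally on $\cG_N$: for $X\in\D^{1,2}$,
\begin{equation*}
\|X-\E[X|\cG_N]\|_{L^m(\Omega)}\le C_m\|\Pi DX\|_{L^m(\Omega;\cH_T)}.\qedhere
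\end{equation*}
\end{proof}

\section{Finite differences with respect to the noise}\label{s5}

From here to the end of Section \ref{s7} we assume (H2). Let $O$ be an orthogonal operator on $\mathbf H$, and let $U_j$ be the solution of
$$U_j=\cI^{O^j}(\sigma(U_j))+\cJ(b(U_j)),\qquad j\ge0.$$
Thus $U_0=u$, and the sequence of random fields $(U_j)$ is stationary. Write $\Delta U_j=U_{j+1}-U_j$ and $w_k=\Delta^kU_0$. The field $w_1$ solves an equation of the form \eqref{lin} with free term $\cI^{O-I}(\sigma(u))$. Hence
\begin{equation}\label{first}
\tn{w_1}_2\lesssim\|O-I\|.
\end{equation}

The next lemma shows that differences of high order are controlled by the set where the first difference is not small. If $\sigma$ is constant, it may be read in the pathwise regime.

\begin{lemma}\label{ldiff}
Let $\|O-I\|\le\eta\le1$, let $M\ge2$ be an integer, and set $B^j=|\Delta U_j|1_{\{|\Delta U_j|>\eta\}}$. The constants below do not depend on $O$ or $\eta$.
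\begin{enumerate}
\item For $k\ge2M$, $w_k$ solves an equation of the form \eqref{lin}. Its free term is a finite sum of terms $\cT f$ with
$$|f|\lesssim\eta\sum_{k/(2M)\le l\le k}\ \sum_{j\le k}|\Delta^lU_j|+\sum_{j\le k}B^j+\eta^M.$$
In the pathwise regime, $V=0$ and there is one further term, $\cI^{(O-I)^k}(\sigma)$.
\item Let $r$ be admissible. Let $\mathcal Y_r$ be the supremum of $\tn{\cT f}_r$ over all $\cT$, all $j$ and all predictable $f$ with $|f|\le B^j$. Then $\tn{w_k}_r\lesssim\eta^M+\mathcal Y_r$ for $k\ge(2M)^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be $\sigma$ or $b$, and let $\Omega'$ be the event that $|\Delta U_j(t,x)|\le\eta$ for all $j<k$. We claim that
\begin{equation}\label{moser}
\big|\Delta^k\Psi(U)_0-1_{\Omega'}\Psi'(u)w_k\big|\lesssim\eta\sum_{k/M\le l\le k}\ \sum_{j\le k}|\Delta^lU_j|+\sum_{j\le k}B^j+\eta^M.
\end{equation}
Outside $\Omega'$, the left-hand side is at most $C\max_{j<k}|\Delta U_j|\le C\sum_jB^j$. On $\Omega'$, Taylor's formula gives
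$$\Psi(U_j)=\sum_{i<M}\frac{\Psi^{(i)}(u)}{i!}(U_j-u)^i+O(\eta^M),\qquad j\le k.$$
Apply $\Delta^k$. The terms $i=0,1$ give $\Psi'(u)w_k$. For $2\le i<M$, the discrete Leibniz rule gives products of $i$ differences of $(U_j-u)_j$, whose orders add up to $k$. Each factor is $O(\eta)$, and one of them has order at least $k/M$. This proves \eqref{moser}.

By the Leibniz rule again,
$$w_k=\sum_{i=0}^k\binom ki\cI^{(O-I)^iO^{k-i}}\big(\Delta^{k-i}\sigma(U)_0\big)+\cJ\big(\Delta^kb(U)_0\big).$$
Apply \eqref{moser} to the last term and to the terms with $i\le k/2$. For $i\ge1$ the operator has norm at most $\eta$. For $i>k/2$ it has norm at most $\eta^M$, and the integrand is bounded. This proves part 1.

Part 1, \eqref{gron} and stationarity give
$$\tn{w_k}_r\lesssim\eta\max_{k/(2M)\le l\le k}\tn{w_l}_r+\mathcal Y_r+\eta^M.$$
Iterate this $M$ times, and use $\tn{w_l}_r\le2^l\tn u_r$ at the last step.
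\end{proof}

\section{Moments of the solution}\label{s6}

\begin{proposition}\label{pmom}
Assume {\rm(H1)} and {\rm(H2)}. There is $c>0$ such that $\tn{P_Lu}_*\lesssim L^{-c}$. In particular, $u(t,x)$ has uniformly bounded moments of every order.
\end{proposition}

\begin{proof}
Hypothesis (H1) is preserved when $\beta$ is increased. So we may assume that $\beta>1$ in case (a), $\beta=7/5$ in case (b), and $\beta=2/5$ in case (c). In these cases we work in the general regime. In case (d) we may assume $d\ge8$, and we work in the pathwise regime. Thus $1/2<g<1$ in (a) and (b), while $g>1$ in (c) and (d). Set
$$p=2\ \text{ if }g<1,\qquad\gamma_p=1-g\ \text{ if }g>1,\qquad a_0=\frac d2-1-\theta.$$
Then $3/2<p\le2$ and $a_0+g=d/2-1+1/\nu\le d/2$.

Fix $\kappa>0$ such that $c_0=1-\beta/2-\kappa(d-\beta)/2>0$, and put $\bar u_L=\E[P_Lu\,|\,\cG_{L^{1-\kappa}}]$. Proposition \ref{ppoin} gives
\begin{equation}\label{fluct}
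\tn{P_Lu-\bar u_L}_*\lesssim L^{-c_0}.
\end{equation}
We say that $\mathbf P(a,q)$ holds if $\db{\bar u_L}_{q,L}\lesssim L^{a+\ep}$ for all $\ep>0$ and all $m$. This property is preserved when $a$ or $q$ is increased. By \eqref{fluct} and \eqref{bern}, it suffices to prove it for some $a<0$.

\medskip\noindent{\it Step 1. Translating the low frequencies of the noise.}
Fix $L\ge2$, and let $y$ be a coordinate vector divided by $4L$. Let $O$ translate by $y$ the frequencies $|\xi|\le L^{1-\kappa}$ of the noise, and leave the others unchanged. Then $\|O-I\|\le L^{-\kappa}$. Denote by $\Theta$ the induced measure preserving map on random variables, so that $U_j=\Theta^ju$. The high frequencies of the noise are independent of the low ones, and their law is translation invariant. Therefore
\begin{gather*}
\E[P_LU_j(t,x)\,|\,\cG_{L^{1-\kappa}}]=\bar u_L(t,x+jy),\\
\Theta\bar u_\Lambda(t,x)=\bar u_\Lambda(t,x+y)\quad\text{for }\Lambda\le L.
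\end{gather*}
The $d$ symbols $(e^{iy\cdot\xi}-1)^k$ have no common zero in $\{L/2\le|\xi|\le2L\}$. By a partition of unity and scaling, $\bar u_L$ is a sum of convolutions of its $k$-th differences in the directions $y$ with kernels bounded in $L^1$. Jensen's inequality then gives, for every $k$ and $q$,
\begin{equation}\label{red}
\tn{\bar u_L}_q\lesssim\max_y\tn{P_Lw_k}_q.
\end{equation}

We apply Lemma \ref{ldiff} with $\eta=L^{-\ep}$, where $0<\ep<c_0\kappa/(2d)$, and with $M\ge3d/\ep$. A field is called {\it negligible} if $\tn\cdot_*\lesssim L^{-3d}$. Negligible fields, including the extra term of the pathwise regime, contribute $O(L^{-d})$ to the bounds below and will be omitted. We write $\lessapprox$ for an inequality up to a factor $L^{C\ep}$, or $\Lambda^{C\ep}$ in a term with $\Lambda>L$, where $C$ does not depend on $\ep$.

The orders $k,l$ are always taken large enough. By Lemma \ref{ldiff}, $w_k$ is a finite sum of terms $\cT f$, where $f$ is negligible, or dominated by some $B^j$, or dominated by some $|\Delta^lU_j|$ with $l\ge k/(2M)$. By stationarity, we may estimate these terms as if $j=0$.

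\medskip\noindent{\it Step 2. The first difference.}
Put $\Lambda_0=L^{\kappa/d}$ and write
$$w_1=Z+\sum_{\Lambda>\Lambda_0}v_\Lambda,\qquad v_\Lambda=\Theta\bar u_\Lambda-\bar u_\Lambda.$$
Use \eqref{first} and \eqref{bern} for the frequencies $\Lambda\le\Lambda_0$, and \eqref{fluct} for the others. This gives
$$\tn Z_*\lesssim\Lambda_0^{d/2}L^{-\kappa}+\Lambda_0^{-c_0}\lesssim\eta^2.$$
So $|Z|1_{\{|Z|>\eta/4\}}$ is negligible. Choose $c_\ep>0$ with $c_\ep\sum_\Lambda\Lambda^{-\ep}\le1/4$. Then
$$B^0\le2|Z|1_{\{|Z|>\eta/4\}}+2\sum_{\Lambda>\Lambda_0}B_\Lambda,\qquad B_\Lambda:=|v_\Lambda|1_{\{|v_\Lambda|>c_\ep\eta\Lambda^{-\ep}\}}.$$

Suppose that $\mathbf P(a,q)$ holds, with $a>0$ and $q\ge2$. For $\Lambda\le L$, $v_\Lambda$ is a spatial increment of $\bar u_\Lambda$. Hence, for all $\Lambda$,
\begin{equation}\label{v}
\db{v_\Lambda}_{q,\Lambda}\lesssim\Lambda^\ep X_\Lambda,\qquad X_\Lambda:=(1\wedge\Lambda/L)\Lambda^a.
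\end{equation}
For $s\ge1$ we have $B_\Lambda\lesssim(L\Lambda)^{\ep s}|v_\Lambda|^s$. Taking $s=q/p$ gives
\begin{equation}\label{B}
\db{B_\Lambda}_{p,\Lambda}\lessapprox X_\Lambda^{q/p}.
\end{equation}
Taking $s$ large shows that the sum of the $B_\Lambda$ with $\Lambda^{1+a}\le L^{1-4\ep}$ is negligible. We write $\sum'$ for a sum over the remaining $\Lambda$.

\medskip\noindent{\it Step 3. $\mathbf P(a_0,2)$ holds.}
We know that $\mathbf P(d/2-s,2)$ holds with $s=1-\beta/2$. Suppose that it holds for some $s>0$. Then \eqref{v} gives $\tn{B^0}_2\lessapprox L^{-(s\wedge1)}$. By part 2 of Lemma \ref{ldiff}, $\tn{w_l}_2$ has the same bound. Part 1 and Lemma \ref{l2} then give $\tn{P_Lw_k}_2\lessapprox L^{-\theta-(s\wedge1)}$. By \eqref{red}, we may replace $s$ by $\theta+(s\wedge1)$. After finitely many steps we reach $s=1+\theta$.

\medskip\noindent{\it Step 4. Lowering $a$.}
Suppose that $\mathbf P(a,q)$ holds, with
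\begin{equation}\label{adm}
a>0,\qquad\gamma_q\ge1/\nu,\qquad aq/p<a_0+g.
\end{equation}
Let $\ell$ and $\alpha_1$ be as in Lemma \ref{ldisp}. If $g<1$, set
$$\delta=\frac{\beta-1}{2d'},\qquad\alpha_2=\frac d2-1-\delta+\ell.$$
We claim that $\mathbf P(a',q)$ holds with
\begin{equation}\label{aprime}
a'=\max\Big\{\frac{aq}p-g,\ \frac{a\alpha_1-g}{1+a},\ \frac{a\alpha_2-1+\ell}{1+a}\Big\},
\end{equation}
the last entry being omitted if $g>1$. By \eqref{red}, we have to bound $\db{\cT_Lf}_{q,L}$ for two kinds of $f$.

\smallskip{\it Sources dominated by $B^0$.} With our choice of $p$, the exponent in \eqref{disp} is $\theta+\min(\omega,1/\nu)=g$. Apply \eqref{disp} to each $B_\Lambda$, using its last form when $\Lambda>L$. By \eqref{B},
\begin{equation}\label{sum1}
\db{\cT_Lf}_{q,L}\lessapprox\sum_{\Lambda\le L}{}'\,(L/\Lambda)^{\alpha_1}\Lambda^{-g}X_\Lambda^{q/p}+L^{-g}\sum_{\Lambda>L}(L/\Lambda)^{d/2}X_\Lambda^{q/p}.
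\end{equation}
The second part is $\lessapprox L^{aq/p-g}$, because $aq/p<d/2$. The terms of the first sum form a geometric progression. So it suffices to evaluate them at $\Lambda=L$ and at $\Lambda=L^{1/(1+a)}$, where $X_\Lambda=1$. This gives the first two entries of \eqref{aprime}.

\smallskip{\it Sources dominated by $|w_l|$, when $g<1$.} Let $1/r=1/2-\delta$. Then $\gamma_r=(\beta-1)/2$, so $r$ is admissible and $r<q$. Let $|f_1|\le B_\Lambda$. Apply \eqref{disp} to $\cT_Kf_1$ with exponents $(2,r)$, at scale $\Lambda$ if $K\ge\Lambda$, and in its last form otherwise. Since $d/r+\gamma_r=d/2-\delta$, both cases give
$$\tn{\cT_Kf_1}_r\lesssim\log^2(2K)\,K^{-\theta}\Lambda^{\delta-d/2}\db{B_\Lambda}_{2,\Lambda}.$$
Summing over $K$ and $\Lambda$, Lemma \ref{ldiff} yields $\tn{w_l}_r\lessapprox\sum'\Lambda^{\delta-d/2}X_\Lambda^{q/2}$.

Now apply the last form of \eqref{disp} with exponents $(r,q)$, for which $\omega=1/2-\ell$. Since $d/r-g+\ell=\alpha_2$, we obtain for $|f|\le|w_l|$
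$$\db{\cT_Lf}_{q,L}\lessapprox L^{\alpha_2}\tn{w_l}_r\lessapprox\sum{}'\,(L/\Lambda)^{\alpha_2}\Lambda^{\ell-1}X_\Lambda^{q/2}.$$
The terms with $\Lambda>L$ decay geometrically, because $aq/2<d'/2<d/2-\delta$. The value $\Lambda=L^{1/(1+a)}$ gives the last entry of \eqref{aprime}. The value $\Lambda=L$ gives at most the first entry, since $1-\ell=\min(1,\theta+\gamma_q)\ge g$.

\smallskip{\it Sources dominated by $|w_l|$, when $g>1$.} Here $\ell=0$, $\theta>1/2$ and $g-1\le\theta$. Put $\alpha=1/2-1/q$, so that $\alpha_1+\alpha=d/2-1$, and define
$$Y(w)=\sum_K(K\wedge L)^\alpha\tn{P_Kw}_2.$$
Let $|f|\le|w|\le\sum_K|P_Kw|$. Apply \eqref{disp} with exponents $(2,q)$, for which $\omega=\beta_*/2$, at scale $K\wedge L$. Together with \eqref{bern}, this gives
\begin{equation}\label{Y}
\db{\cT_Lf}_{q,L}\lessapprox L^{\alpha_1}Y(w).
\end{equation}

Define $p_1\in[p,2]$ by $d/p_1=d/2+g-1$, and let $|f_1|\le B_\Lambda$. Use Lemma \ref{l2} with exponent $p_1$ if $K\le\Lambda$, and with exponent $2$ otherwise. This gives
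$$\tn{\cT_Kf_1}_2\lesssim K^{-\theta}(K\wedge\Lambda)^{g-1}\Lambda^{1-g-d/2}\db{B_\Lambda}_{p,\Lambda}.$$
Consequently, for $|f_1|\le B^0$,
$$Y(\cT f_1)\lessapprox\Sigma:=\sum{}'\,(\Lambda\wedge L)^\alpha\Lambda^{1-g-d/2}X_\Lambda^{q/p}.$$
Since $\tn\cdot_2\le Y$, part 2 of Lemma \ref{ldiff} gives $\tn{w_l}_2\lessapprox\Sigma$. Since $\alpha<\theta$, Lemma \ref{l2} gives $Y(\cT f_2)\lesssim\tn{f_2}_2$ for every $f_2$. Part 1 of Lemma \ref{ldiff} therefore yields $Y(w_l)\lessapprox\Sigma$, for larger $l$. Finally, $L^{\alpha_1}\Sigma$ is at most the right-hand side of \eqref{sum1}. By \eqref{Y}, the claim is proved.

\medskip\noindent{\it Step 5. Iteration.}
For $0<a\le a_0$, take $q=q(a)=p(1+g'/a)$, where $g'<g$ will be close to $g$. Then $aq/p=a+g'<a_0+g$, and the first entry of \eqref{aprime} equals $a-(g-g')$. We shall check, for $g'=g$ and $0\le a\le a_0$, the strict inequalities
\begin{gather}
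\gamma_q>1/\nu,\label{n0}\\
a\alpha_1-g<a(1+a),\label{n1}\\
a\alpha_2-1+\ell<a(1+a)\quad\text{if }g<1.\label{n2}
\end{gather}
All the quantities involved are continuous in $(a,g')$, because $1/q=a/(p(a+g'))$. So these inequalities persist, uniformly in $a$, for some $g'<g$. There is then $\delta_0>0$ such that $\mathbf P(a,q(a))$ implies $\mathbf P(a-\delta_0,q(a))$ for all $a\in]0,a_0]$. As $q(a)$ increases when $a$ decreases, finitely many steps lead from Step 3 to a negative value of $a$. This will finish the proof.

In cases (a) and (b), $\gamma_q=d'g/(2(a+g))\ge g>1/2$. In case (c), $1/p=43/80$ and $1/q\le0.363$, so $\gamma_q>1$. In case (d), $\gamma_q\ge1+2/d$. This proves \eqref{n0}. It also shows that $\ell=0$, except possibly in case (a).

Suppose that $\ell=0$. Then \eqref{n2} follows from $d\le8$, $\delta>0$ and $a^2+1\ge2a$. For $a>0$, \eqref{n1} reads
$$\frac{d-5}2+\frac a{p(a+g)}<a+\frac ga.$$
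This becomes harder when $d$ or $1/p$ increases, or when $g$ decreases. Put $z=1/(p(1+g)^2)$. Since $(1+ga)(a+g)-a(1+g)^2=g(a-1)^2$, we have $a/(p(a+g))\le z(1+ga)$. So it suffices that
$$\frac{d-5}2+z<2\sqrt{g(1-zg)}.$$
The table checks this for the worst parameters of each case.
\begin{center}
\begin{tabular}{c|ccc|cc}
&$d$&$g$&$1/p$&left side&right side\\\hline
(a)&7&$1/2$&$1/2$&$<1.223$&$>1.333$\\
(b)&8&$4/5$&$1/2$&$<1.655$&$>1.674$\\
(c)&9&$13/10$&$43/80$&$<2.102$&$>2.124$\\
(d)&10&$2$&$9/14$&$<2.572$&$>2.618$
\end{tabular}
\end{center}

Suppose that $\ell>0$. Then $d\le7$, $a\le5/2$ and $1/q\le a/(2a+1)$. We have $\alpha_1=d/q-\theta\le7a/(2a+1)$, so \eqref{n1} follows from
$$(2a+1)\Big(a^2+a+\frac12\Big)-7a^2=2a(a-1)^2+\frac12>0.$$
Moreover $\ell\le1-\gamma_q\le1-d'/(2(2a+1))$, whence $(1+a)\ell\le1+a-7d'/24$. So \eqref{n2} follows from
$$a^2-\Big(\frac d2-1\Big)a+\frac{7d'}{24}>0.$$
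This holds because the discriminant $(d-2)^2/4-7(d-1)/6$ is negative for $4\le d\le7$.
\end{proof}

\section{Malliavin smoothness of the solution}\label{s7}

From now on, $\beta$ is again the exponent given in (H1), and $\theta=1-\beta/2$. We write $\|\cdot\|_{s,m}$ for the norm of $\D^{s,m}$.

\begin{theorem}\label{tD}
Assume {\rm(H1)} and {\rm(H2)}. Then $u(t,x)\in\D^\infty$ for all $(t,x)\in[0,T]\times\Rd$, and $\sup_{t,x}\|u(t,x)\|_{s,m}<\infty$ for all $s$ and $m$. Moreover, for all $m$ and $\ep>0$,
\begin{equation}\label{sharp}
\sup_{t,x}\|P_Lu(t,x)\|_{1,m}\lesssim L^{-\theta+\ep}.
\end{equation}
\end{theorem}

\begin{proof}
Let $O$ be orthogonal, with $\|O-I\|\le1$. By \eqref{first}, \eqref{bern} and Proposition \ref{pmom},
$$\tn{w_1}_*\lesssim\sum_\Lambda\min\big(\Lambda^{d/2}\|O-I\|,\Lambda^{-c}\big)\lesssim\|O-I\|^{2c_1},\qquad c_1=\frac c{2c+d}.$$
Take $\eta=\|O-I\|^{c_1}$ in Lemma \ref{ldiff}. Since $c_1$ does not depend on $m$, $\tn{B^j}_*$ is smaller than any power of $\eta$. Hence, for every $M$ there is $k$ such that
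\begin{equation}\label{allk}
\tn{w_k}_2\lesssim\|O-I\|^M.
\end{equation}

First let $O$ be as in Step 1 of Section \ref{s6}, with any $\kappa\in]0,1[$. Then \eqref{red}, \eqref{allk} and \eqref{bern} show that $\tn{\bar u_L}_*$ decays faster than any power of $L$. By Proposition \ref{ppoin} with $\kappa$ small,
\begin{equation}\label{sharp0}
\tn{P_Lu}_*\lesssim L^{-\theta+\ep}.
\end{equation}

Next let $O$ be the rotation of $\mathbf H=\cH\oplus\cH$ by an angle $\vartheta$. The law of $w_k(t,x)$ does not depend on $x$, so \eqref{allk} gives $\E\,w_k(t,x)^2\lesssim|\vartheta|^{2M}$. Let $\pi_n$ be the second moment of the projection of $u(t,x)$ onto the $n$-th Wiener chaos. Let $\xi_n$ be a sum of $n$ independent symmetric signs. Mehler's formula gives
$$\E[U_j(t,x)U_l(t,x)]=\sum_n\pi_n\cos^n((j-l)\vartheta)=\sum_n\pi_n\,\E\,e^{i(j-l)\vartheta\xi_n}.$$
By Jensen's inequality,
$$\E\,w_k(t,x)^2=\sum_n\pi_n\,\E|e^{i\vartheta\xi_n}-1|^{2k}\ge\sum_n\pi_n(2-2\cos^n\vartheta)^k.$$
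Choosing $\vartheta=n^{-1/2}$ yields $\pi_n\lesssim n^{-M}$ for every $M$. Thus $u(t,x)$ is bounded in $\D^{s,2}$ for every $s$.

We now use the standard interpolation inequality
$$\|X\|_{\alpha s,m}\lesssim\|X\|_{s,m_1}^\alpha\|X\|_{L^{m_0}(\Omega)}^{1-\alpha},\qquad\frac1m=\frac\alpha{m_1}+\frac{1-\alpha}{m_0},$$
valid for $0<\alpha<1$ and $1<m_0,m_1<\infty$. It follows from Meyer's inequalities \cite{Nu} and the boundedness of the imaginary powers of the Ornstein--Uhlenbeck operator \cite{St2}. Take $m_1=2$, $\alpha<2/m$ and $s$ large. With Proposition \ref{pmom}, this gives the first assertion. Applying the same inequality to $P_Lu(t,x)$, with $\alpha$ small and $s=1/\alpha$, turns \eqref{sharp0} into \eqref{sharp}.
\end{proof}

\section{Existence and smoothness of joint densities}\label{s8}

\begin{theorem}\label{tdens}
Assume {\rm(H1)} and {\rm(H3)}. Let $(t_1,x_1),\dots,(t_n,x_n)$ be distinct points of $]0,T]\times\Rd$, and let $\mathbf u=(u(t_1,x_1),\dots,u(t_n,x_n))$.
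\begin{enumerate}
\item For every $d\ge4$, the law of $\mathbf u$ has a density.
\item If {\rm(H2)} also holds, this density belongs to $\mathcal S(\R^n)$.
\end{enumerate}
\end{theorem}

If $b(0)=0$, the condition $\sigma(0)\ne0$ is necessary, since otherwise $u\equiv0$.

\begin{proof}
We take $m=2$ in part 1, and $m$ arbitrary in part 2. In both cases \eqref{sharp} holds. For part 1 it follows from Lemma \ref{l2}, applied coordinatewise to \eqref{Du}, and from spatial stationarity.

We record two consequences. By \eqref{bdg} and \eqref{bern}, $\|P_Lu(s,y)\|_{L^m(\Omega)}\lesssim L^{d/2}s^{1/2}$. Together with \eqref{sharp}, this gives some $c_2>0$, independent of $m$, such that
\begin{equation}\label{small}
\|u(s,y)\|_{L^m(\Omega)}\lesssim s^{c_2}.
\end{equation}
Also, \eqref{sharp} implies that $y\mapsto u(s,y)$ is $\theta/2$-H\"older continuous in $L^m(\Omega)$. The same is then true of $\sigma(u)$. So, for dyadic $N\ge2$,
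\begin{equation}\label{hold}
\tn{\sigma(u)-P_{\le N/2}\sigma(u)}_*\lesssim N^{-\theta/2}.
\end{equation}

Let $\ep_0>0$ be small, let $N$ be a large dyadic number, and put $\tau_N=N^{-\ep_0\theta}$. Define $\phi_j$ and $h_j\in\cH_T$ by
$$\phi_j(s,y)=1_{[0,\tau_N]}(s)\,G_N(t_j-s,x_j-y),\qquad\cF h_j=(2\pi)^{-d}\cF\phi_j/\varrho.$$
By (H3), $\|h_j\|_{\cH_T}\lesssim\tau_N^{1/2}N^{d-2+\theta}$. By \eqref{Du}, the field $v=\langle Du,h_j\rangle_{\cH_T}$ solves the equation of Lemma \ref{lmor} with $\cK=\R$ and free term $v_0=\cJ(\sigma(u)\phi_j)$. Set $\mathfrak a=\tau_NN^{d-2}$ and $N'=N^{1+\ep_0}$. The spectrum of $\phi_j$ lies in $\{|\xi|\le2N\}$, so
\begin{multline}\label{dec}
v=\sigma(0)\cJ\phi_j+P_{\le4N}\cJ\big((\sigma(u)-\sigma(0))\phi_j\big)\\
+\sum_{8N\le L\le N'}P_Lv_0+\sum_{L\le N'}P_L(v-v_0)+\sum_{L>N'}P_Lv.
\end{multline}
We evaluate the five terms at $(t_i,x_i)$.

Let $\chi=\chi_0-\chi_0(2\,\cdot)\ge0$. Then $\cJ\phi_j(t_i,x_i)$ equals
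$$\int_0^{\tau_N}\!\!\int\frac{\chi(\xi/N)\,e^{i(x_i-x_j)\cdot\xi}}{2(2\pi)^d|\xi|^2}\Big[\cos\big((t_i-t_j)|\xi|\big)-\cos\big((t_i+t_j-2s)|\xi|\big)\Big]d\xi\,ds.$$
By stationary phase,
$$\int\chi(\xi)|\xi|^{-2}e^{iN(x\cdot\xi+\tau|\xi|)}d\xi=O\big((N(|x|+|\tau|))^{-d'/2}\big).$$
The points are distinct, and $t_i+t_j-2s$ is bounded away from zero. So the first term of \eqref{dec} is $\mathfrak a\,\big(c_3\sigma(0)\delta_{ij}+O(N^{-d'/2})\big)$, for some $c_3>0$.

The other four terms are bounded in $L^m(\Omega)$ as follows.
\begin{itemize}
\item By the Cauchy--Schwarz inequality in space and \eqref{small}, the second is $O(\mathfrak a\,\tau_N^{c_2})$.
\item In the third, $P_{\le N/2}\sigma(u)$ does not contribute, because its product with $\phi_j$ has spectrum in $\{|\xi|\le3N\}$. By \eqref{hold}, this term is $O(\mathfrak a\,N^{\ep_0(d/2-1)-\theta/2})$.
\item Let $1/p=1/2+(2-\lambda)/(2d)$. By \eqref{ker}, $\|\phi_j(s)\|_p\lesssim N^{d'/2-1/p}$. So \eqref{sob} gives $\tn{v_0}_\cM\lesssim\tau_NN^{d/2-1-(2-\lambda)/(2d)}$. By Lemma \ref{lmor}, the fourth term is $O(\mathfrak a\,N^{\ep_0(d/2-1)-(2-\lambda)/(2d)})$.
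\item By \eqref{sharp}, the fifth is $O\big((N')^{-\theta+\ep}\|h_j\|_{\cH_T}\big)=O(\mathfrak a\,N^{-\ep_0\theta/2+2\ep})$.
\end{itemize}
Choose $\ep_0$ small, and then $\ep$ smaller. There is then $c_4>0$, independent of $m$, such that
$$\big\|\mathfrak a^{-1}\langle Du(t_i,x_i),h_j\rangle_{\cH_T}-c_3\sigma(0)\delta_{ij}\big\|_{L^m(\Omega)}\lesssim N^{-c_4}.$$

By Chebyshev's inequality, outside an event of probability $O(N^{-c_4m})$, every unit vector $z\in\R^n$ satisfies
$$\Big\|\sum_iz_iDu(t_i,x_i)\Big\|_{\cH_T}\ge\frac{c\,\mathfrak a}{\max_j\|h_j\|_{\cH_T}}\ge c\,\tau_N^{1/2}N^{-\theta}\ge cN^{-2}.$$
So the smallest eigenvalue $\lambda_{\min}$ of the Malliavin matrix of $\mathbf u$ satisfies
$$\mathbb P(\lambda_{\min}<cN^{-4})\lesssim N^{-c_4m}.$$
With $m=2$, we obtain $\lambda_{\min}>0$ almost surely. Part 1 follows from the Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu}. Under (H2), $m$ is arbitrary, so $\lambda_{\min}^{-1}$ has moments of all orders. The components of $\mathbf u$ are in $\D^\infty$ by Theorem \ref{tD}. Thus $\mathbf u$ is a non-degenerate random vector, and its density is in $\mathcal S(\R^n)$ by \cite[Proposition 2.1.5]{Nu}.
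\end{proof}

\noindent{\bf Remark}
\smallskip

The following heuristic, which is not a proof, adapts the scaling argument of \cite{Tao} to noise. A bump of $u$ with radius $1/\Lambda$ and height $\Lambda^a$ makes the non-linearity oscillate at frequency $L=\Lambda^{1+a}$. The resulting wave may focus into a bump of height $(L/\Lambda)^{(d-3)/2}\Lambda^{-g}$. Here $g=(3-\beta)/2$ for multiplicative noise, and $g=2$ for additive noise. The mechanism can sustain itself for some $a>0$ exactly when $d\ge5+4\sqrt g$.

This suggests that the optimal range in Theorem \ref{tD} is $d<5+4\sqrt g$. Condition \eqref{range} agrees with it for additive noise ($d\le10$). For multiplicative noise it agrees in the dimensions that allow every $\beta$ ($d\le7$), and in the largest dimension that allows some $\beta$ ($d=9$). It falls short in the range of $\beta$ for $d=8$ and $d=9$, where the heuristic gives $\beta<15/8$ and $\beta<1$. The loss comes from the term $1/q$ in $\alpha_1$ and from the last entry of \eqref{aprime}. We have not decided whether the density is smooth outside \eqref{range}, and we have not treated unbounded $\sigma$.

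\end{document}
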